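\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\rd}{\mathrm d}
\newcommand{\sd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\bO}{{\bar\Omega}}
\renewcommand{\k}{\kappa}
\renewcommand{\o}{\omega}
\renewcommand{\O}{\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Sharp asymptotics of a bulk/interface transportation distance for small and large tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

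\begin{abstract}
\noindent
Monsaingeon's ring road distance converges to classical optimal transport as the toll $\k$ tends to $0$, and to two independent transport problems as $\k\to\infty$.
We compute the first correction to both limits for arbitrary measures, allowing a weight $\delta$ on the motion along the boundary.
For large tolls and connected boundary the correction is of order $\k^{-2}$ or $\log\k$, according as the boundary masses agree or not.
For small tolls we prove the conjectured limit for every $\delta$, with the optimal rate $\k$.
A first-order expansion holds for all data when $\delta\ge1$, and can fail for every $\delta<1$.
\end{abstract}

\tableofcontents

\section{Introduction}
The Benamou--Brenier formula \cite{BB} expresses the quadratic Wasserstein distance as the least kinetic energy among solutions of a continuity equation.
Monsaingeon \cite{Mon} introduced a variant in which the boundary $\G$ of a smooth bounded domain $\O\subset\R^d$ is a ring road around a city.
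A state is a pair $\rho=(\o,\g)$ of nonnegative measures on $\bO$ and $\G$ whose sum $\varrho=\o+\g$ is a probability measure, and
\begin{equation}\label{eq:W}
\W_\k^2(\rho_0,\rho_1)=\min\left\{\iint\frac{|F|^2}{2\o}+\delta^2\iint\frac{|G|^2}{2\g}+\k^2\iint\frac{f^2}{2\g}\right\}.
\end{equation}
The minimum runs over paths from $\rho_0$ to $\rho_1$ with $\partial_t\o+\dive F=0$ in $\O$, and with $F\cdot n=f$ and $\partial_t\g+\dive G=f$ on $\G$.
The parameter $\k>0$ is a toll. The road is slow if $\delta>1$ and fast if $\delta<1$.

The central result of \cite{Mon} concerns $\delta=1$ (Theorems 6 and 7 there; we use the numbering of the arXiv version).
It says that $\W_\k^2$ tends to $\W_\bO^2(\varrho_0,\varrho_1)$ as $\k\to0$, and to $\W^2_\bO(\o_0,\o_1)+\W_\G^2(\g_0,\g_1)$ as $\k\to\infty$.
The second limit is infinite unless the road masses $m_i=\g_i(\G)$ agree.
No rates are stated, although the proof of the first limit gives an error $O(\k)$.
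For $\delta\neq1$ the small toll limit is only conjectured.

We determine the first correction in each regime, with no regularity assumption on the measures.
For large tolls, connected $\G$ and any $\delta>0$, Theorems~\ref{th:comp} and~\ref{th:incomp} give
\begin{align*}
\W_\k^2&=\W^2_\bO(\o_0,\o_1)+\delta^2\W_\G^2(\g_0,\g_1)-B\k^{-2}+o(\k^{-2})&&\text{if }m_0=m_1,\\
\W_\k^2&=2\k^2(\sqrt{m_1}-\sqrt{m_0})^2+\Theta\log\k+o(\log\k)&&\text{if }m_0<m_1.
\end{align*}
The coefficient $B$ measures the mismatch between the optimal potentials of the two limit problems, and $\Theta$ is explicit.
For small tolls let $\W_0$ be the Wasserstein distance between $\varrho_0$ and $\varrho_1$ for the metric in which length along $\G$ has weight $\min(1,\delta)$.
Theorems~\ref{th:rate} and~\ref{th:first} give
\begin{align*}
&0\le\W_\k-\W_0\le C(\O)\,\k&&\text{for all }\delta>0,\\
&\W_\k^2=\W_0^2+\Lambda\k+o(\k)&&\text{for }\delta\ge1.
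\end{align*}
The first line proves the conjecture of \cite{Mon}, with the optimal rate.
The coefficient $\Lambda$ comes from two time layers of width $\k$, in which mass leaves and joins the road.
The restriction $\delta\ge1$ cannot be removed: for every $\delta<1$, Theorem~\ref{th:fail} gives data for which $(\W_\k^2-\W_0^2)/\k$ has no limit.

The model has been adapted to networks in \cite{BHP}, where the large toll limit is identified.
It has also been adapted to a bulk coupled with a curve in \cite{CKP}, where both limits of the exchange cost are studied.
To our knowledge no correction term has been obtained for any of these models.
The metric underlying $\W_0$ appears in \cite{CMN}, in the large deviations of sticky Brownian motion.
The road action in \eqref{eq:W} is the Wasserstein--Fisher--Rao action \cite{CPSV,KMV,LMS}.
Its scaling limits are treated in \cite{CPSV,LMS}, and part (i) of Theorem~\ref{th:incomp} is modelled on the limit problem with uniform growth in \cite{CPSV}.
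The logarithm is specific to the present model, where the mass that feeds the growth must first travel to the road.

\paragraph{Possible extensions}
Our large toll results assume that $\G$ is connected, as the large toll theorem of \cite{Mon} tacitly does.
We do not identify the limit of geodesics when the constrained problem of Theorem~\ref{th:incomp}(i) has infinite value.
The cell problem defining $\Lambda$ is solved in closed form only when the tangential velocity is determined by the position, which covers absolutely continuous $\g_i$.
For $\delta<1$ we leave open which data admit an expansion.

\medskip
Section~\ref{sec:not} collects notations and known results, and Section~\ref{sec:lag} represents paths by random curves.
Sections~\ref{sec:large} and~\ref{sec:small} treat large and small tolls, respectively.

\section{Notations and preliminaries}\label{sec:not}
The open set $\O$ is smooth, bounded and connected, with outer normal $n$. Constants $C$ never depend on $\k$.
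\begin{itemize}
\item A \emph{path} is a tuple $\mu=(\o,F,\g,G,f)$ of finite action such that, for all $C^1$ functions $\phi$ on $[0,1]\times\bO$ and $\psi$ on $[0,1]\times\G$,
\begin{align*}
J_\O(\phi)&:=\int\phi(1,\cdot)\rd\o_1-\int\phi(0,\cdot)\rd\o_0=\iint\partial_t\phi\,\rd\o+\iint\nabla\phi\cdot\rd F-\iint\phi\,\rd f,\\
J_\G(\psi)&:=\int\psi(1,\cdot)\rd\g_1-\int\psi(0,\cdot)\rd\g_0=\iint\partial_t\psi\,\rd\g+\iint\nabla\psi\cdot\rd G+\iint\psi\,\rd f.
\end{align*}
Then $\o=\o_t\rd t$ and $\g=\g_t\rd t$ with narrowly continuous curves, and $F=u\o$, $G=w\g$, $f=r\g$ with $w$ tangent to $\G$ \cite[Section 3]{Mon}. Paths on other time intervals are defined likewise.
\item The action is $\K+\k^2\F$, where $\K=\K_\O+\K_\G$ and
\[
\K_\O=\frac12\iint|u|^2\rd\o,\qquad\K_\G=\frac{\delta^2}2\iint|w|^2\rd\g,\qquad\F=\frac12\iint r^2\rd\g.
\]
These functionals of $\mu$ are subadditive and narrowly lower semicontinuous. With $m(t)=\g_t(\G)$, Cauchy--Schwarz gives
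\begin{equation}\label{eq:mass}
\F\ge\int_0^1\frac{\dot m^2}{2m}\rd t\ge H:=2(\sqrt{m_1}-\sqrt{m_0})^2.
\end{equation}
\item The intrinsic distances of $\bO$ and $\G$ are $\sd$ and $\sd_\G$. The squared distances $\W_\bO^2$ and $\W_\G^2$ are the optimal transport costs for $\sd^2/2$ and $\sd_\G^2/2$.
Projecting a segment onto $\bO$ or $\G$ gives $K,l_0>0$ such that
\begin{equation}\label{eq:chord}
\sd(x,y)\le|x-y|+K|x-y|^3,
\end{equation}
and the same holds for $\sd_\G$ when $x,y\in\G$ and $|x-y|\le l_0$.
\item \emph{Geodesics} are minimizing and have constant speed. By \eqref{eq:chord} and the parallelogram identity, a geodesic of $\bO$ satisfies $|\xi_{t+h}-2\xi_t+\xi_{t-h}|\le C|\dot\xi|^2h^2$, so $|\ddot\xi|\le C|\dot\xi|^2$. The set $\mathcal G$ of geodesics $[0,1]\to\bO$ is therefore compact in $C^1$.
\item A \emph{subsolution} on $\bO$ is a Lipschitz function with $\phi(t,y)-\phi(s,x)\le\sd^2(x,y)/(2(t-s))$ for $s<t$. On $\G$ we use $\delta\sd_\G$ in place of $\sd$. Subsolutions are stable under $\max$ and $\min$. For Lipschitz $g$ they include $Q_tg$ and $-Q_{1-t}(-g)$, where $Q_tg(y)=\min_x[g(x)+\sd^2(x,y)/(2t)]$.
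\end{itemize}

The next theorem is proved in \cite[Section 3]{Mon} for $\delta=1$. As observed in that paper, the proofs are the same for every $\delta>0$.
\begin{theo}[\cite{Mon}]\label{th:mon}
$\W_\k$ is a distance. Minimizers in \eqref{eq:W}, called geodesics, exist and have action $(t-s)\W_\k^2$ on each interval $[s,t]$. Moreover $\W_\k^2=\sup\{J_\O(\phi)+J_\G(\psi)\}$ over $C^1$ pairs with
\begin{equation}\label{eq:HJ}
\partial_t\phi+\frac{|\nabla\phi|^2}2\le0,\qquad\partial_t\psi+\frac{|\nabla\psi|^2}{2\delta^2}+\frac{(\psi-\phi)^2}{2\k^2}\le0.
\end{equation}
\end{theo}
In particular $\W_\k^2$ is convex under arbitrary mixtures of the endpoints. We also need two superposition principles.
\begin{theo}\label{th:sup}
Let $\nu_t$ be a narrowly continuous curve of finite nonnegative measures on $\R^N$ solving $\partial_t\nu+\dive(b\nu)=a\nu$, with $a,b\in L^2(\nu_t\rd t)$.
\begin{enumerate}
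\item[(i)] \cite[Theorem 8.2.1]{AGS} If $a=0$ and the $\nu_t$ are probabilities, there is a random absolutely continuous integral curve of $b$ whose law at each time $t$ is $\nu_t$.
\item[(ii)] \cite[Theorem 1.1]{BCF} If all $\nu_t$ are supported in a fixed compact set, then $\nu_t=\int k_t\delta_{\xi_t}\rd\mathbf S$ for a finite measure $\mathbf S$ on continuous curves $t\mapsto k_t\delta_{\xi_t}$, $k\ge0$, with $\dot k=a(t,\xi)k$ a.e.\ and $\dot\xi=b(t,\xi)$ a.e.\ on $\{k>0\}$. Conversely, any such superposition with $\iint k(1+|a|+|b|)\,\rd t\,\rd\mathbf S<\infty$ solves the equation.
\end{enumerate}
\end{theo}

\begin{lem}[first variation]\label{lem:var}
Let $\xi$ be a geodesic of $\bO$ on $[a,b]\subset[0,1]$ with $b-a\ge1/4$, and let $v=\dot\xi_a$. For $y\in\bO$ and $|t-a|\le1/8$,
\[
\frac{\sd^2(y,\xi_b)}{2(b-t)}\le\frac{b-a}2|v|^2-v\cdot(y-\xi_a)+\frac{t-a}2|v|^2+C\big(|y-\xi_a|+|t-a|\big)^{3/2}.
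\]
\end{lem}
\begin{proof}
Put $h=|y-\xi_a|^{1/2}$. All terms are bounded, so we may assume $0<h\le1/8$. By \eqref{eq:chord} and $\xi_{a+h}=\xi_a+hv+O(h^2)$,
\[
\sd^2(y,\xi_{a+h})\le h^2|v|^2-2hv\cdot(y-\xi_a)+Ch^4.
\]
Passing through $\xi_{a+h}$ gives $\frac{\sd^2(y,\xi_b)}{2(b-a)}\le\frac{\sd^2(y,\xi_{a+h})}{2h}+\frac{b-a-h}2|v|^2$, which proves the case $t=a$. For general $t$, multiply by $\frac{b-a}{b-t}=1+\frac{t-a}{b-a}+O((t-a)^2)$.
\end{proof}

\section{Lagrangian description of paths}\label{sec:lag}
The flux can be turned into a velocity by spreading the road density, with an exponential profile, along an extra variable $h$.
\begin{prop}\label{prop:lift}
For every path there is a random absolutely continuous curve $(X_t,h_t)$ in $(\bO\times\{0\})\cup(\G\times[0,\infty))$ whose law at time $t$ is
\[
\o_t\otimes\delta_0+\g_t\otimes e^{-h}\mathbf 1_{h>0}\,\rd h.
\]
Its velocity is $(u,0)$ where $h=0$ and $(w,r)$ where $h>0$. In particular
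\[
\K_\O=\frac12\E\int_{\{h_t=0\}}|\dot X|^2\rd t,\qquad\K_\G=\frac{\delta^2}2\E\int_{\{h_t>0\}}|\dot X|^2\rd t.
\]
\end{prop}
\begin{proof}
For a smooth compactly supported $\Phi(t,x,h)$, take $\phi=\Phi(\cdot,\cdot,0)$ and $\psi=\int_0^\infty\Phi e^{-h}\rd h$. Then $\psi-\phi=\int_0^\infty\partial_h\Phi\,e^{-h}\rd h$. Adding the two continuity equations therefore gives the conservative continuity equation in $\R^{d+1}$ for the stated measure and velocity. Apply Theorem~\ref{th:sup}(i).
\end{proof}

\begin{lem}\label{lem:sub}
For any path and any subsolutions $\phi$ on $\bO$ and $\psi$ on $\G$,
\[
J_\O(\phi)+\iint\phi\,\rd f\le\K_\O,\qquad J_\G(\psi)-\iint\psi\,\rd f\le\K_\G.
\]
\end{lem}
\begin{proof}
The function $\phi(t,X_t)$ is absolutely continuous, with derivative at most $|\dot X|^2/2$. On $\{h_t>0\}$ the same holds for $\psi(t,X_t)$, with the bound $\delta^2|\dot X|^2/2$.
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,\eps]$ and to $1$ on $[2\eps,\infty)$.
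Differentiate $(1-\chi(h_t))\phi(t,X_t)$ and $\chi(h_t)\psi(t,X_t)$, integrate in time and take expectations. Since
\[
\E\int_0^1\chi'(h_t)\dot h_t\,\phi(t,X_t)\rd t=\int_0^\infty\chi'e^{-h}\rd h\iint\phi\,\rd f,
\]
and likewise for $\psi$, both claims follow as $\eps\to0$.
\end{proof}

If the road is not fast and the final split between the two species is free, there is no gain in entering the road.
\begin{lem}\label{lem:oneway}
Let $\delta\ge1$. For every path on $[0,\tau]$ there is a path $\mu^\circ$ with the same initial state, the same total densities $\varrho_t$, no larger action, and $f^\circ\le0$.
\end{lem}
\begin{proof}
Write $\g_t=\int k_t\delta_{\xi_t}\rd\mathbf S$ by Theorem~\ref{th:sup}(ii). Set $k_t^\circ=k_0\exp(-\int_0^tr^-(s,\xi_s)\rd s)$ until $k$ first vanishes, and $k^\circ_t=0$ afterwards. Then $k^\circ\le k$ and $\dot k^\circ=-r^-k^\circ$.
So $\g_t^\circ=\int k^\circ_t\delta_{\xi_t}\rd\mathbf S\le\g_t$ solves the road equation with $G^\circ=w\g^\circ$ and $f^\circ=-r^-\g^\circ$.
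The pair $\o^\circ=\o+\g-\g^\circ$, $F^\circ=F+w(\g-\g^\circ)$ solves the bulk equation with flux $f^\circ$.
The flux cost has not increased. Neither has the kinetic cost, by subadditivity and because $\delta\ge1$.
\end{proof}

\section{The large toll limit $\k\to+\infty$}\label{sec:large}
In this section $\G$ is connected and $\delta>0$ is arbitrary.

\subsection{Compatible masses}
Assume $m_0=m_1$ and set $\W_\infty^2=\W_\bO^2(\o_0,\o_1)+\delta^2\W_\G^2(\g_0,\g_1)$.
Call subsolutions \emph{optimal} if $J_\O(\phi)=\W_\bO^2(\o_0,\o_1)$, respectively $J_\G(\psi)=\delta^2\W_\G^2(\g_0,\g_1)$.
Let $\mathcal S$ be the set of optimal pairs, and $\mathcal O$ the set of $\W_\G$-geodesics $\g=\g_t\rd t$ from $\g_0$ to $\g_1$.

\begin{theo}\label{th:comp}
We have $0\le\W_\infty^2-\W_\k^2\le C(\O)(1+\delta^4)\k^{-2}$, and
\[
\lim_{\k\to\infty}\k^2(\W_\infty^2-\W_\k^2)=B:=\max_{\g\in\mathcal O}B(\g),\qquad B(\g):=\inf_{(\phi,\psi)\in\mathcal S}\frac12\iint(\psi-\phi)^2\rd\g.
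\]
Every cluster point of the road densities $\g^\k$ of $\W_\k$-geodesics attains the maximum.
\end{theo}
For example, let $\o_0=\o_1$ have full support, and let $\g_0=m\delta_x$ and $\g_1=m\delta_y$. Every optimal $\phi$ is then constant, and $\psi$ is affine along geodesics from $x$ to $y$. This gives $B=m\delta^4\sd_\G^4(x,y)/96$, so the rate is optimal.

The proof needs a stability property of optimal subsolutions. It holds on $\G$ with the same proof.
\begin{lem}\label{lem:stab}
Let $\o_0\ne0$, and let $\phi^k$ be subsolutions with $J_\O(\phi^k)\to\W_\bO^2(\o_0,\o_1)$. Along a subsequence there are constants $c_k$ and optimal subsolutions $\tilde\phi^k$ such that:
\begin{itemize}
\item at each point of $(0,1)\times\bO$, the sequence $\phi^k-c_k$ is bounded and $\tilde\phi^k-\phi^k\to0$;
\item $|\tilde\phi^k(i,\cdot)-c_k|\le C$ on $\supp\o_i$ for $i=0,1$.
\end{itemize}
\end{lem}
\begin{proof}
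The functions $g_1^k=Q_1\phi^k(0,\cdot)\ge\phi^k(1,\cdot)$ and $g_0^k=-Q_1(-g_1^k)\le\phi^k(0,\cdot)$ are equi-Lipschitz and satisfy $g_1^k(y)-g_0^k(x)\le\sd^2(x,y)/2$.
Subtract a constant $c_k$ from $\phi^k$, so that along a subsequence $g_i^k\to g_i$ uniformly. Since
\[
J_\O(\phi^k)\le\int g_1^k\rd\o_1-\int g_0^k\rd\o_0\le\W_\bO^2(\o_0,\o_1),
\]
$(g_0,g_1)$ is an optimal Kantorovich pair and $\phi^k(i,\cdot)\to g_i$ in $L^1(\o_i)$.
Each $x\in\supp\o_i$ is thus a limit of points $x_k$ with $\phi^k(i,x_k)\to g_i(x)$. For $0<t<1$ it follows that all cluster values of $\phi^k(t,z)$ lie between
\[
\max_{y\in\supp\o_1}\Big[g_1(y)-\frac{\sd^2(z,y)}{2(1-t)}\Big]\qquad\text{and}\qquad\min_{x\in\supp\o_0}\Big[g_0(x)+\frac{\sd^2(x,z)}{2t}\Big].
\]
These two functions are the pointwise limits of the subsolutions
\[
\underline\phi^k=-Q_{1-t}\big(-g_1+k\,\sd(\cdot,\supp\o_1)\big)\ \le\ \bar\phi^k=Q_t\big(g_0+k\,\sd(\cdot,\supp\o_0)\big).
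\]
Both $\underline\phi^k$ and $\bar\phi^k$ equal $g_i$ on $\{i\}\times\supp\o_i$, because $g_1(y)-g_0(x)=\sd^2(x,y)/2$ on the support of an optimal plan. Take $\tilde\phi^k=\max(\underline\phi^k,\min(\phi^k,\bar\phi^k))$ and add $c_k$ back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Paths with $f=0$ show that $\W_\k\le\W_\infty$. For $(\phi,\psi)\in\mathcal S$ and a geodesic $\mu^\k$, Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:low}
\W_\k^2\ge\W_\infty^2+\iint\Big(\frac{\k^2}2r^2-(\psi-\phi)r\Big)\rd\g^\k\ge\W_\infty^2-\frac1{2\k^2}\iint(\psi-\phi)^2\rd\g^\k.
\end{equation}
Kantorovich duality and the Hopf--Lax formula provide an optimal pair with $|\phi|\le C(\O)$ and $|\psi|\le C(\O)\delta^2$. This proves the first claim.

Since $\K(\mu^\k)\le\W_\infty^2$ and $\F(\mu^\k)\to0$, the measures $\mu^\k$ are bounded. Their cluster points have $f=0$ and $\K\le\W_\infty^2$.
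So if $\g^\k\to\g^*$ along a sequence, then $\g^*\in\mathcal O$, and \eqref{eq:low} gives $\limsup\k^2(\W_\infty^2-\W_\k^2)\le B(\g^*)$ along that sequence.

It remains to prove $\liminf\k^2(\W_\infty^2-\W_\k^2)\ge B(\g)$ for each $\g\in\mathcal O$. We may assume $m_0>0$.
Let $\k=\k_k$ realize the $\liminf$. By Theorem~\ref{th:mon}, choose $(\phi^k,\psi^k)$ satisfying \eqref{eq:HJ} with $J_\O+J_\G\ge\W_\k^2-\k^{-3}$.
Testing this pair against $\g$ and a $\W_\bO$-geodesic from $\o_0$ to $\o_1$ gives
\begin{equation}\label{eq:up}
\frac12\iint(\psi^k-\phi^k)^2\rd\g\le\k^2(\W_\infty^2-\W_\k^2)+\k^{-1}\le C.
\end{equation}
Both $\phi^k$ and $\psi^k$ are asymptotically optimal subsolutions, so Lemma~\ref{lem:stab} provides $\tilde\phi^k$ and $\tilde\psi^k$. If $\o_0=0$, simply take $\tilde\phi^k=\phi^k$.

Subtract a common constant from the pair so that the constants $c_k$ of $\psi^k$ vanish. Those of $\phi^k$ are then bounded, by \eqref{eq:up} and Fatou's lemma.
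Hence truncation $T$ at a large fixed level preserves optimality, and $(T\tilde\phi^k,T\tilde\psi^k)\in\mathcal S$. By dominated convergence,
\[
2B(\g)\le\iint(T\tilde\psi^k-T\tilde\phi^k)^2\rd\g=\iint(T\psi^k-T\phi^k)^2\rd\g+o(1)\le\iint(\psi^k-\phi^k)^2\rd\g+o(1).
\]
We conclude with \eqref{eq:up}.
\end{proof}

\subsection{Incompatible masses}
By time reversal we may assume $m_0<m_1$, so that $\o_0\neq0$. With $H$ as in \eqref{eq:mass}, set
\[
M(t)=\big((1-t)\sqrt{m_0}+t\sqrt{m_1}\big)^2,\qquad\lambda=\dot M/M,\qquad R(\k)=\W_\k^2-\k^2H.
\]
\begin{theo}\label{th:incomp}
\begin{enumerate}
\item[(i)] $R(\k)$ increases to $R_\infty:=\inf\{\K(\mu):f=\lambda\g\}\in[0,\infty]$, where $\mu$ ranges over paths from $\rho_0$ to $\rho_1$. If $R_\infty<\infty$, all cluster points of $\W_\k$-geodesics attain this infimum. This is the case whenever $m_0=0$.
\item[(ii)] If $m_0>0$, then $\Theta\log\k-C\le R(\k)\le(\Theta+o(1))\log\k$ as $\k\to\infty$, where
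\[
\Theta=2\Big(\sqrt{\frac{m_1}{m_0}}-1\Big)\int_\G\sd^2(x,\supp\o_0)\,\rd\g_0(x).
\]
Suppose in addition that, for some $c,N>0$, every ball of radius $\eps\le1$ centred on $\supp\o_0$ has $\o_0$-mass at least $c\eps^N$. Then $R(\k)=\Theta\log\k+O(1)$.
\end{enumerate}
\end{theo}
Thus the second expansion of the introduction holds with $\Theta=0$ when $m_0=0$.
The logarithm arises because the road absorbs mass at a positive rate from time $\k^{-2}$ on, while covering a distance $D$ by time $t$ costs $D^2/(2t)$.

\begin{proof}
\emph{Step 1: the constrained problem.}
Equality $\F=H$ holds in \eqref{eq:mass} exactly when $r$ depends on $t$ only and $\sqrt m$ is affine, that is, when $f=\lambda\g$.
Hence $R(\k)=\min[\K+\k^2(\F-H)]$ is nondecreasing and at most $R_\infty$.
If $R$ is bounded, geodesics have bounded $\K$ and $\F\to H$. Their cluster points then satisfy $\F=H$ and $\K\le\lim R(\k)$. This proves (i), except for its last sentence.

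\emph{Step 2: upper bound.}
Let $\k\ge2$. Put $t_0=\k^{-2}$ if $m_0>0$, and $t_0=0$ otherwise. Let $\tilde M(t)=M((t-t_0)_+/(1-t_0))$.
Let $\hat\g_t$ equal $\g_0/m_0$ on $[0,1/2]$ and then follow a geodesic to $\g_1/m_1$. If $m_0=0$, take $\hat\g_t=\g_1/m_1$ throughout.
The road path $\g_t=\tilde M(t)\hat\g_t$, with $f=\tilde M'(t)\hat\g_t\rd t\ge0$, has $\K_\G\le C$ and $\F=H/(1-t_0)$.

Any coupling of $\o_0$ with the space-time measure $f+\delta_1\otimes\o_1$ completes this to a path: move each particle along a geodesic from $(0,x)$ to $(t,y)$, at cost $\sd^2(x,y)/(2t)$.
If $m_0=0$, then $\tilde M'=2m_1t$, so every coupling has finite cost and $R_\infty<\infty$.

Now let $m_0>0$ and $D=\sd(\cdot,\supp\o_0)$. Let $c(\eps)>0$ be the infimum of the $\o_0$-masses of open $\sd$-balls of radius $\eps$ centred on $\supp\o_0$.
Choose a nondecreasing $\eps(t)\in(0,1]$ with $\eps(0^+)=0$ and $\int_0^1\rd t/c(\eps(t))<\infty$. Fix $t_1\le1/2$, independent of $\k$, with
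\[
\sup\tilde M'\int_0^{t_1}\frac{\rd t}{c(\eps(t))}\le1.
\]
For $t\le t_1$, supply the point $(t,y)$ from the normalized restriction of $\o_0$ to $\{x:\sd(x,y)<D(y)+\eps(t)\}$. This set has mass at least $c(\eps(t))$, so the total measure used is at most $\o_0$.
Couple what remains arbitrarily, at cost at most $C/t_1$.
Since $\tilde M'(t)\le\lambda(0)m_0+Ct$ and $\Theta=\lambda(0)\int D^2\rd\g_0$, we get
\[
R(\k)\le C+\int_{t_0}^{1}\frac{\Theta+C\eps(t)}{2t}\rd t=\Theta\log\k+C+C\int_{\k^{-2}}^1\frac{\eps(t)}{2t}\rd t.
\]
The last integral is $o(\log\k)$. Under the additional assumption we may take $\eps(t)=t^{1/(2N)}$, and the integral is then bounded.

\emph{Step 3: lower bound.}
Let $m_0>0$ and consider a geodesic. Since $\dot\lambda=-\lambda^2/2$, testing the road equation with $\lambda$ gives $\F-H=\frac12\iint(r-\lambda)^2\rd\g$.
The function $\phi=D^2/(2(t+t_0))$ is a subsolution with $J_\O(\phi)\ge0$. By Lemma~\ref{lem:sub},
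\[
R(\k)\ge\K_\G+\iint\Big(\phi r+\frac{\k^2}2(r-\lambda)^2\Big)\rd\g\ge\K_\G+\iint\phi\lambda\,\rd\g-\frac1{2\k^2}\iint\phi^2\rd\g.
\]
The last term is bounded because $t_0=\k^{-2}$. By Step 2, $\F\le\W_\k^2/\k^2\le C$. As $D^2$ is Lipschitz, the road equation yields
\[
\Big|\int D^2\rd(\g_t-\g_0)\Big|\le C\sqrt t\,\big(1+\sqrt{\K_\G}\big).
\]
Therefore $\iint\phi\lambda\,\rd\g\ge\Theta\log\k-C(1+\sqrt{\K_\G})$, and $R(\k)\ge\Theta\log\k-C$.
\end{proof}

\section{The small toll limit $\k\to0$}\label{sec:small}
From now on $\G$ need not be connected.

\subsection{The limit and its rate}
Let $\sd_\delta(x,y)$ be the infimum of $\int(\mathbf 1_\O(\xi)+\min(1,\delta)\mathbf 1_\G(\xi))|\dot\xi|$ over Lipschitz curves from $x$ to $y$ in $\bO$.
Let $\W_0^2=\W_0^2(\varrho_0,\varrho_1)$ be the optimal transport cost for $\sd_\delta^2/2$.
For $\delta\ge1$ we have $\sd_\delta=\sd$. Using the weight $\delta$ on $\G$ would give the same distance in that case, because curves can be pushed inside $\O$. So $\W_0$ is the limit conjectured in \cite{Mon}.

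\begin{theo}\label{th:rate}
There is $C$ depending only on $\O$ such that, for all $\k,\delta>0$ and all $\rho_0,\rho_1$,
\[
\W_0(\varrho_0,\varrho_1)\le\W_\k(\rho_0,\rho_1)\le\W_0(\varrho_0,\varrho_1)+C\k.
\]
As $\k\to0$, the total densities $\varrho_t^\k$ of geodesics converge along subsequences, uniformly in $t$, to $\W_0$-geodesics.
\end{theo}
The rate is optimal for every $\O$ and $\delta$, since $\W_\k((\delta_x,0),(0,\delta_x))\ge\sqrt2\,\k$ by \eqref{eq:mass}.
The uniformity in $\delta$ shows that the limit $\k\to0$ commutes with $\delta\to0$ and $\delta\to\infty$.

\begin{proof}
Proposition~\ref{prop:lift} gives $\K\ge\frac12\E\,\sd_\delta^2(X_0,X_1)\ge\W_0^2$, which is the lower bound.

For the upper bound consider a moving atom $((1-a_t^2)\delta_{\xi_t},a_t^2\delta_{\xi_t})$, where $a_t\in[0,1]$ and $a_t=0$ whenever $\xi_t\in\O$. This is a path, with $f=2a\dot a\,\delta_\xi$. After reparametrization it shows that $\sqrt2\,\W_\k$ between its endpoints is at most
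\begin{equation}\label{eq:len}
\int\sqrt{(1-(1-\delta^2)a^2)|\dot\xi|^2+4\k^2\dot a^2}\,\rd t.
\end{equation}
Taking $\xi$ constant and using convexity, we get $\W_\k(\rho_i,(\varrho_i,0))\le\sqrt2\,\k$. By convexity and Minkowski's inequality it remains to prove
\begin{equation}\label{eq:dirac}
\sqrt2\,\W_\k((\delta_x,0),(\delta_y,0))\le\sd_\delta(x,y)+C\k.
\end{equation}
For $\delta\ge1$, take $a=0$.

Now let $\eps=1-\delta>0$, and take a curve from $x$ to $y$ that is almost optimal for $\sd_\delta$. Its weighted length is at most $C(\O)$.
Consider an excursion into $\O$ with both ends on $\G$ and length $l\le\min(l_0,K^{-1/2})\sqrt\eps$. By \eqref{eq:chord}, a geodesic of $\G$ with the same ends has weighted length at most $(1-\eps)(1+\eps)l\le l$.
Replace all such excursions by these geodesics. The new curve is no more expensive and has at most $C/\sqrt\eps$ maximal arcs in $\G$.

On an arc parametrized by arclength $s\in[0,l]$, set $a=\min(1,s/b,(l-s)/b)$ with $b=\k/\sqrt\eps$.
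Where $a=1$ the integrand in \eqref{eq:len} equals $\delta$. On the rest of the arc, which has length at most $2b$, it is at most $1+2\k^2/b^2=\delta+3\eps$.
Each arc thus adds at most $6\k\sqrt\eps$ to the weighted length, and \eqref{eq:dirac} follows.

Finally, $\W_0(\varrho_s^\k,\varrho_t^\k)\le|t-s|(\W_0(\varrho_0,\varrho_1)+C\k)$. Ascoli's theorem gives the convergence of geodesics.
\end{proof}

\subsection{The first-order term for $\delta\ge1$}
We first describe the cost of leaving the road from a point $x\in\G$. For $v\in\R^d$ let $v^\top$ be its projection on $T_x\G$, and set
\[
L(v,z)=\frac{\delta^2}2|z|^2-v\cdot z+\frac12|v|^2\ge\frac12|z-v|^2,\qquad q(v)=\sqrt{|v|^2-|v^\top|^2/\delta^2}.
\]
For $z\in T_x\G$ we have
\begin{equation}\label{eq:L}
L(v,z)=\frac{\delta^2}2\big|z-v^\top/\delta^2\big|^2+\frac12q(v)^2.
\end{equation}
When $\delta=1$, $q(v)=|v\cdot n|$ is the normal speed.

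\begin{defi}[cell problem]
Let $\nu$ be a compactly supported probability on $\R^d$. A \emph{schedule} is a random triple $(v,Z,\sigma)$, where $v$ has law $\nu$, the curve $Z\in H^1_{\rm loc}([0,\infty);T_x\G)$ starts at $0$, and $\sigma\in[0,\infty]$ is an exit time. We set
\begin{gather*}
\ell_x(\nu)=\inf\Big\{\E\int_0^\sigma L(v,\dot Z_s)\rd s+\I(Z,\sigma)\Big\},\\
\I(Z,\sigma)=\sup_{\varphi\in C_c([0,\infty)\times\R^d)}\E\Big[\varphi(\sigma,Z_\sigma)-\frac12\int_0^\sigma\varphi(s,Z_s)^2\rd s\Big],
\end{gather*}
with the convention $\varphi(\infty,\cdot)=0$.
\end{defi}
In other words $\I$ is the flux cost $\iint e^2/(2g)$. Here $e$ is the law of $(\sigma,Z_\sigma)$ on $\{\sigma<\infty\}$, and $g$ is the expected occupation measure of $(s,Z_s)$ for $s<\sigma$.

We may always stop $Z$ at time $\sigma$. If $v$ and the cost are bounded, then $\E\int_0^T|\dot Z|^2\le C(1+T)$. Such schedules are therefore tight, with locally uniform convergence for $Z$, and both terms of the cost are lower semicontinuous. In particular $(x,\nu)\mapsto\ell_x(\nu)$ is lower semicontinuous on measures supported in a fixed ball.

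\begin{prop}\label{prop:cell}
Let $q^*$ be the nondecreasing rearrangement on $(0,1)$ of $q$ under $\nu$. Then
\begin{equation}\label{eq:cell}
\int_0^1\Big(\frac1m\int_0^mq^*(a)^2\rd a\Big)^{1/2}\rd m\le\ell_x(\nu)\le\int q\,\rd\nu.
\end{equation}
The first inequality is an equality if $v^\top$ is $\nu$-a.s.\ constant. The infimum defining $\ell_x(\nu)$ may be restricted to bounded $\sigma$.
\end{prop}
\begin{proof}
Let $V(m)=\int_0^m(q^*)^2$ and $m(s)=\mathbb P(\sigma>s)$. By \eqref{eq:L} and Cauchy--Schwarz, the cost of a schedule is at least
\[
\int_0^\infty\Big(\frac{V(m)}2+\frac{\dot m^2}{2m}\Big)\rd s\ge\int_{m(\infty)}^1\sqrt{V(m)/m}\,\rd m.
\]
Finite cost forces $m(0)=1$ and $V(m(\infty))=0$, which gives the lower bound.
If $v^\top$ is constant, take $Z_s=sv^\top/\delta^2$ and let the particles exit in decreasing order of $q$, with $\dot m=-\sqrt{mV(m)}$. All the inequalities are then equalities.

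For the upper bound take $Z_s=sv^\top/\delta^2$ and, given $v$, let $\sigma$ be exponential with rate $q(v)$. Each of the two terms of the cost is then at most $\frac12\int q\,\rd\nu$.

Finally, a schedule of finite cost has $\E[q^2;\sigma>T]\to0$ as $T\to\infty$. Let the particles still present at time $T$ move with velocity $v^\top/\delta^2$ and exit after an independent delay with survival function $(1-s/T')_+^2$. This adds at most $\frac{T'}2\E[q^2;\sigma>T]+2/T'$ to the cost. Choose $T'$ large, and then $T$ large.
\end{proof}

A \emph{marked plan} is a triple $(\eta,\eta^0,\eta^1)$ with the following properties. The measure $\eta$ is a probability on $\mathcal G$ under which $(\xi_0,\xi_1)$ is an optimal coupling of $\varrho_0$ and $\varrho_1$. For $i=0,1$ we have $0\le\eta^i\le\eta$, and the image of $\eta^i$ under $\xi\mapsto\xi_i$ is $\g_i$.
Thus $\eta^0$ and $\eta^1$ record which particles start and end on the road. Marked plans exist: take $\eta^i=\frac{\rd\g_i}{\rd\varrho_i}(\xi_i)\,\eta$.
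Let $\nu_x^0$ be the conditional law of $\dot\xi_0$ under $\eta^0$ given $\xi_0=x$. Let $\nu_x^1$ be that of $-\dot\xi_1$ under $\eta^1$ given $\xi_1=x$.

\begin{theo}\label{th:first}
Let $\delta\ge1$. For all $\rho_0,\rho_1$,
\[
\lim_{\k\to0}\frac{\W_\k^2-\W_0^2}\k=\Lambda:=\min_{\text{marked plans}}\left\{\int_\G\ell_x(\nu_x^0)\,\rd\g_0(x)+\int_\G\ell_x(\nu^1_x)\,\rd\g_1(x)\right\}.
\]
If $d=1$, or if $\g_i$ gives no mass to $C^1$ hypersurfaces of $\G$, then $\ell_x(\nu_x^i)$ equals the left-hand side of \eqref{eq:cell} for $\g_i$-a.e.\ $x$.
\end{theo}
We make three comments, all for $\delta=1$.
\begin{enumerate}
\item If $\eta$ is unique and the velocities $v_0,v_1$ at the two ends are functions of the position, then $\Lambda=\int|v_0\cdot n|\,\rd\g_0+\int|v_1\cdot n|\,\rd\g_1$.
\item For $\rho_0=(\delta_x,0)$ and $\rho_1=(0,\delta_y)$ joined by a segment, we get $\Lambda=|(y-x)\cdot n(y)|$. The formula in \cite[Theorem 4]{Mon} would give $|y-x|$, so it can be exact only at normal incidence. Otherwise the road potential used in its proof has a nonzero tangential gradient, although $G=0$. We do not use that formula.
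\item The coefficient is not linear in the plan. For $\O=(0,2)$, $\rho_0=(0,\delta_0)$ and $\rho_1=(\frac12\delta_1,\frac12\delta_0)$ we find $\Lambda=\int_{1/2}^1\sqrt{1-1/(2m)}\,\rd m<1/2$. The Kantorovich formulation conjectured in \cite[Section 2]{BHP} would give $1/2$, so it does not hold.
\end{enumerate}

The main point of the proof is that particles starting from different points gain nothing, at order $\k$, by sharing the toll.
This rests on the fact that optimal plans split mass only in directions normal to the measure. The next lemma is a version of this known principle; see \cite{Alb} for singular sets of convex functions and \cite{Aus} for optimal plans.

\begin{lem}\label{lem:whit}
Fix a marked plan. Let $\Pi_x$ be the orthogonal projection onto the span of $\{v^\top-\tilde v^\top:v,\tilde v\in\supp\nu_x^0\}$.
There are compact sets $S\subset\G$, with $\g_0(\G\setminus S)$ arbitrarily small, and maps $P\in C^1(\R^d;\R^d)$ such that $P(x)=0$ and $DP(x)=\Pi_x$ for all $x\in S$.
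\end{lem}
\begin{proof}
By Lusin's theorem, choose $S$ on which $\Pi_x$ and $\supp\nu_x^0$ are continuous, the latter for the Hausdorff distance. We also require that, for $x\in S$, each $v\in\supp\nu_x^0$ is the initial velocity of some $\xi\in\supp\eta$ starting at $x$.
Cyclical monotonicity and Lemma~\ref{lem:var} give
\[
(\tilde v-v)\cdot(\tilde x-x)\ge-C|\tilde x-x|^{3/2}\qquad\text{for }x,\tilde x\in S,\ v\in\supp\nu_x^0,\ \tilde v\in\supp\nu^0_{\tilde x}.
\]
Suppose that $x_k\ne\tilde x_k$ in $S$ both tend to $x$, and that $(\tilde x_k-x_k)/|\tilde x_k-x_k|\to e$. Then $e\in T_x\G$.
By continuity of the supports, $(\tilde v-v)\cdot e\ge0$ for all $v,\tilde v\in\supp\nu_x^0$. Exchanging $v$ and $\tilde v$ shows that $\Pi_xe=0$.
Hence $\Pi_x(\tilde x-x)=o(|\tilde x-x|)$ uniformly on $S$. This is the hypothesis of Whitney's $C^1$ extension theorem \cite{Whi}, which provides $P$.
\end{proof}

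\begin{proof}[Proof of Theorem~\ref{th:first}]
\emph{Step 1: upper bound.}
Fix a marked plan, and let $\varrho_{1/2}$ be the law of $\xi_{1/2}$ under $\eta$. By concatenation and time reversal it suffices to show that
\[
2\W_\k^2(\rho_0,(\varrho_{1/2},0))\le\frac14\int|\dot\xi|^2\rd\eta+\k\int\ell_x(\nu_x^0)\rd\g_0+o(\k).
\]
The left-hand side is the least action on the time interval $[0,1/2]$. We bound it by convexity.
The particles of $\eta-\eta^0$ follow their geodesics in the bulk, at cost $|\dot\xi|^2/4$.
Disintegrate $\eta^0=\int\eta_x\rd\g_0(x)$ with respect to $\xi_0$, and let $\varrho^x$ be the law of $\xi_{1/2}$ under $\eta_x$. By Theorem~\ref{th:rate},
\[
A_\k(x):=\frac1\k\Big(2\W_\k^2((0,\delta_x),(\varrho^x,0))-\frac14\int|\dot\xi|^2\rd\eta_x\Big)
\]
is bounded uniformly in $x$ and $\k\le1$. By Fatou's lemma it is enough to prove $\limsup A_\k(x)\le\ell_x(\nu_x^0)$ for fixed $x$.

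Take a schedule for $\nu^0_x$ with finite cost and bounded $\sigma$, and glue it to $\eta_x$ along $v=\dot\xi_0$.
Let $\Phi:T_x\G\to\G$ be smooth with bounded differential, $\Phi(0)=x$ and $D\Phi(0)=\mathrm{Id}$.
Each particle follows $\Phi(\k Z_{t/\k})$ on the road until $t=\k\sigma$. It then follows a bulk geodesic from $y=\Phi(\k Z_\sigma)$ and reaches $\xi_{1/2}$ at time $1/2$.
This defines a path in which $-f$ is the law of $(\k\sigma,y)$.
By Jensen's inequality, dominated convergence and Lemma~\ref{lem:var},
\begin{gather*}
\k^2\F\le\k\,\I(Z,\sigma),\qquad\K_\G\le\k\,\E\int_0^\sigma\frac{\delta^2}2|\dot Z|^2\rd s+o(\k),\\
\K_\O\le\E\frac{\sd^2(y,\xi_{1/2})}{2(1/2-\k\sigma)}\le\E\Big[\frac{|v|^2}4-\k\,v\cdot Z_\sigma+\frac{\k\sigma}2|v|^2\Big]+o(\k).
\end{gather*}
Adding these bounds shows that $\limsup A_\k(x)$ is at most the cost of the schedule. Proposition~\ref{prop:cell} concludes this step.

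\emph{Step 2: isolating the two layers.}
Let $\k\to0$ along a sequence realizing the $\liminf$, set $\tau=\k^{3/4}$, and take a $\W_\k$-geodesic.
On $[0,\tau]$ replace it by the path $\mu^\circ$ of Lemma~\ref{lem:oneway}, and lift $\mu^\circ$ by Proposition~\ref{prop:lift}. Do the same backwards in time on $[1-\tau,1]$.
On $[\tau,1-\tau]$ take a random geodesic of $\bO$ that couples $\varrho^\k_\tau$ and $\varrho^\k_{1-\tau}$ optimally. Its expected energy is at most the action of the $\W_\k$-geodesic on that interval.
Glue the three pieces into a random curve $X$ on $[0,1]$, and put $v=\dot X_{\tau^+}$.

We describe the layer at $t=0$; the other is symmetric. Since $f^\circ\le0$, the height $h_t$ is nonincreasing. Set
\[
\beta=\mathbf 1_{\{h_0>0\}},\qquad\k\sigma=\inf\{t\le\tau:h_t=0\}\in[0,\infty],\qquad Y_s=\frac{X_{\min(\k s,\k\sigma,\tau)}-X_0}\k.
\]
Then
\begin{equation}\label{eq:exit}
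\g^\circ_t=\mathrm{law}(X_t;\,t<\k\sigma),\qquad-f^\circ=\mathrm{law}\big((\k\sigma,X_{\k\sigma});\,0<\k\sigma\le\tau\big).
\end{equation}
The second identity holds because the road equation determines its source from $\g^\circ$ and $G^\circ$.

The action on $[0,\tau]$ is $O(\tau)$, so $\E|X_\tau-X_0|^2\le C\tau^2$.
We have $\frac12\sd^2(X_0,X_1)\le\sd^2(X_0,X_{1/2})+\sd^2(X_{1/2},X_1)$. Apply Lemma~\ref{lem:var} to both halves of the middle geodesic to get
\[
\W_0^2\le\E\frac{\sd^2(X_\tau,X_{1-\tau})}{2(1-2\tau)}+\E\Big[v\cdot(X_\tau-X_0)-\frac\tau2|v|^2\Big]+(\text{terminal term})+C\tau^{3/2}.
\]
Subtract this from the action of the three pieces. On $[0,\tau]$ the resulting integrand is $L(v,\dot X)$ before the exit time, and $\frac12|\dot X-v|^2\ge0$ after it. Since $\tau^{3/2}=o(\k)$,
\begin{equation}\label{eq:split}
\frac{\W_\k^2-\W_0^2}\k\ge E^0_\k+E^1_\k-o(1),\qquad E_\k^0:=\E\int_0^{\min(\sigma,\tau/\k)}L(v,\dot Y_s)\rd s+\k\F(\mu^\circ),
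\end{equation}
where $E^1_\k$ is the analogous terminal quantity. Both are nonnegative, so both are bounded by Theorem~\ref{th:rate}.

View the middle geodesic as an element $\xi$ of $\mathcal G$. The joint laws of $\xi$, of $(X_0,\beta,Y,\sigma)$ and of the terminal variables are tight. Pass to a limit, keeping the same letters.
In the limit $X_0=\xi_0$ and $v=\dot\xi_0$, and $Y$ takes values in $T_{X_0}\G$ on $\{\beta=1\}$.
By stability of optimal couplings, the law $\eta$ of $\xi$, its restriction $\eta^0$ to $\{\beta=1\}$, and the analogous $\eta^1$ form a marked plan.
By lower semicontinuity, the $\liminf$ of the first term of $E^0_\k$ is at least $\E\int_0^\sigma L(v,\dot Y)\rd s$.

\emph{Step 3: localizing the toll.}
Take $S$ and $P$ from Lemma~\ref{lem:whit} for this marked plan, and let $\varphi\in C_c([0,\infty)\times\G\times\R^d)$.
Let $\chi_\k:\G\to[0,1]$ be continuous, equal to $1$ within distance $\sqrt\k$ of $S$ and to $0$ beyond distance $2\sqrt\k$. Put $\varphi_\k(s,y)=\chi_\k(y)\varphi(s,y,P(y)/\k)$.
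Young's inequality $\frac\k2r^2\ge\varphi_\k|r|-\frac1{2\k}\varphi_\k^2$ and \eqref{eq:exit} give, for small $\k$,
\[
\k\F(\mu^\circ)\ge\E\Big[\beta\Big(\varphi_\k(\sigma,X_0+\k Y_\sigma)-\frac12\int_0^\sigma\varphi_\k(s,X_0+\k Y_s)^2\rd s\Big)\Big].
\]
The variable inside the expectation is uniformly bounded, and $Y$ is tight.

On $\{X_0\in S\}$ the cutoff equals $1$ with probability tending to one. On this event $P(X_0+\k Y_s)/\k-\Pi_{X_0}Y_s\to0$ in probability, locally uniformly in $s$.
The event $\{X_0\notin S\}$ contributes $o(1)$, because $\g_0(\{0<\mathrm{dist}(\cdot,S)\le3\sqrt\k\})\to0$.
On $\{\beta=1\}$ the law of $X_0$ is $\g_0$ for every $\k$, so the factor $\mathbf 1_S(X_0)$ passes to the limit. Thus, in terms of the limit variables,
\[
\liminf\k\F(\mu^\circ)\ge\E\Big[\beta\mathbf 1_S(X_0)\Big(\varphi(\sigma,X_0,\Pi_{X_0}Y_\sigma)-\frac12\int_0^\sigma\varphi(s,X_0,\Pi_{X_0}Y_s)^2\rd s\Big)\Big].
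\]
The supremum over $\varphi$ is a functional $\iint e^2/(2g)$ in the variables $(s,x,z)$. Disintegration in $x$ turns it into $\int_S\I_x(\Pi_xY,\sigma)\rd\g_0(x)$, where $\I_x$ is computed conditionally on $\beta=1$ and $X_0=x$. We then let $S$ exhaust $\g_0$.

Under this conditioning $v$ has law $\nu_x^0$, and $\bar v=(\mathrm{Id}-\Pi_x)v^\top$ is deterministic. Set $Z_s=\Pi_xY_s+s\bar v/\delta^2$.
A deterministic shift does not change $\I_x$. By \eqref{eq:L} we also have $L(v,\dot Z)\le L(v,\dot Y)$.
Since $(v,Z,\sigma)$ is a schedule, we conclude that
\[
\liminf E_\k^0\ge\int\ell_x(\nu_x^0)\,\rd\g_0.
\]
The same holds at $t=1$. With \eqref{eq:split} and Step 1, this proves the expansion and shows that the minimum is attained.

\emph{Step 4: the explicit case.}
Suppose $x\in S$ and $\Pi_xe\ne0$ for some vector $e$. Near $x$, the set $S$ is then contained in the $C^1$ hypersurface $\{P\cdot e=0\}$ of $\G$.
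If $\g_0$ vanishes on such hypersurfaces, or if $d=1$, it follows that $\Pi_x=0$ for $\g_0$-a.e.\ $x$. Proposition~\ref{prop:cell} then applies. The argument for $\g_1$ is the same.
\end{proof}

\subsection{Failure of the expansion for $\delta<1$}
On a fast road, the cost of entering depends on whether the data look diffuse or atomic at scale $\k$.
\begin{theo}\label{th:fail}
Let $\delta<1$ and $d\ge2$, and suppose that $\G$ contains the segment $[0,2]e_1$. For a probability $\alpha$ on $[0,1]e_1$, let $\rho_0=(\alpha,0)$ and $\rho_1=(0,\alpha(\cdot-e_1))$.
For all $\alpha$ in a dense $G_\delta$ set for the narrow topology, $D_\k(\alpha):=(\W_\k^2-\W_0^2)/\k$ has no limit as $\k\to0$.
\end{theo}
\begin{proof}
We have $\sd_\delta(x,y)\ge\delta|x-y|$, with equality on the segment, so $\W_0^2=\delta^2/2$. Put $b=\delta\sqrt{1-\delta^2}$.
Testing both continuity equations with $x_1$ shows that every path satisfies
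\begin{equation}\label{eq:exc}
\K+\k^2\F-\W_0^2=\frac12\iint|u-\delta^2e_1|^2\rd\o+\frac{\delta^2}2\iint|w-e_1|^2\rd\g+\Big[\frac{b^2}2\iint\rd\o+\k^2\F\Big].
\end{equation}
We call the right-hand side the excess; it is subadditive. The bracket is at least
\[
\int_0^1\Big(\frac{b^2}2(1-m)+\frac{\k^2\dot m^2}{2m}\Big)\rd t\ge\k b\int_0^1\sqrt{\frac{1-m}m}\,\rd m=\k D_*,\qquad D_*:=\frac{\pi b}2.
\]
Equality holds here for $m(t)=\sin^2(bt/2\k)$ on $[0,t_*]$, where $t_*=\pi\k/b$, followed by $m=1$.

\emph{Diffuse data.}
Identify the segment with a real interval, and let $\alpha$ have a continuous density on $\R$. Set $\alpha_\k(x)=\min_{|y|\le t_*}\alpha(x+y)$.
On $[0,t_*]$ take $\g_t=m(t)\alpha_\k(\cdot-t)$ and $w=e_1$, with the profile $m$ above. Supply the inflow by bulk particles moving along the segment with velocity $\delta^2e_1$.
Their initial density is
\[
\int_0^{t_*}\dot m(t)\,\alpha_\k(y-(1-\delta^2)t)\,\rd t\le\alpha(y),
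\]
and this part has excess at most $\k D_*$.
The remaining mass is $o(1)$. We convert it at rest with the same profile $m$, at excess $o(\k)$.
At time $t_*$ all mass is on the road and no particle has moved by more than $t_*$. Straight motion to the target adds an excess $O(\k^2)$. Hence $D_\k(\alpha)\to D_*$.

\emph{Atomic data.}
Let $\alpha$ be finitely supported. We claim that $\liminf D_\k(\alpha)\ge D_*+\Delta_0$, with $\Delta_0>0$ depending only on $\delta$. In this paragraph $C$ depends only on $\delta$.

Consider a geodesic with $\Delta:=D_\k-D_*\le1$. By \eqref{eq:exc} we have $\iint r^2\rd\g\le C/\k$, and $m(t_1)\ge1/2$ for some $t_1\le C\k$.
From now on we integrate over $t\in[0,t_1]$. Cauchy--Schwarz and \eqref{eq:exc} give
\[
\iint|u-\delta^2e_1|\rd\o+\iint|w-e_1|\rd\g\le C\k\sqrt\Delta,\qquad\iint\rd|f|\le C.
\]
Fix $\eps\in(0,1)$. Let $j\in C^1(\R;[0,1])$ equal $1$ at the atoms, be supported within $\eps\k$ of them, and satisfy $|j'|\le2/(\eps\k)$.
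Take a primitive of $j/\k$ vanishing at each atom, and cut it off at a fixed distance from that atom. This gives $k\in C^1(\R)$ with $|k|\le\eps$ and $k'=j/\k+O_\alpha(1)$.
We evaluate $j$ and $k$ at $x_1-\delta^2t$.

The function $1-j$ is nonnegative and vanishes on $\supp\o_0$ at $t=0$. Testing the bulk equation with it gives
\[
\iint(1-j)\,\rd f\le C\sqrt\Delta/\eps.
\]
Testing the road equation with $k$ gives
\[
(1-\delta^2)\iint k'\rd\g=\int k\,\rd\g_{t_1}-\iint k\,\rd f-\iint k'\,(w\cdot e_1-1)\rd\g.
\]
Therefore $\k^{-1}\iint j\,\rd\g\le C(\eps+\sqrt\Delta)+o(1)$. By Cauchy--Schwarz, $\iint j\,\rd f\le C(\eps+\sqrt\Delta)^{1/2}+o(1)$. Altogether,
\[
\frac12\le m(t_1)=\iint\rd f\le C\frac{\sqrt\Delta}\eps+C(\eps+\sqrt\Delta)^{1/2}+o(1).
\]
Choosing $\eps$ small, depending only on $\delta$, proves the claim.

\emph{Conclusion.}
For fixed $\k$ the map $\alpha\mapsto D_\k(\alpha)$ is narrowly continuous, since paths with $f=0$ bound $\W_\k$ by Wasserstein distances. For each integer $N\ge1$ consider the sets
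\[
\{\alpha:D_\k(\alpha)<D_*+\Delta_0/3\text{ for some }\k<1/N\},\quad\{\alpha:D_\k(\alpha)>D_*+2\Delta_0/3\text{ for some }\k<1/N\}.
\]
They are open. They are dense because they contain the diffuse and the atomic data, respectively.
By Baire's theorem their intersection over all $N$ is a dense $G_\delta$ set. On this set $\liminf D_\k<\limsup D_\k$.
\end{proof}

\end{document}
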